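\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,bm}
\usepackage[T1]{fontenc}

\title{Criteria for transience and survival of branching random walk
in random environment on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\A}{\mathfrak{A}}
\renewcommand{\S}{\mathfrak{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Surv}{\mathcal{S}}
\newcommand{\Loc}{\mathcal{L}}
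\newcommand{\bo}{{\bm\omega}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
We classify branching random walks in an iid random environment (BRWRE)
in which particles may die. For an irreducible BRWRE on a countable
amenable group, \emph{Condition L} of \textsc{Comets and Popov} is
necessary and sufficient for transience. No uniform ellipticity, bound
on the jumps or moment condition is needed, and the statement fails on
every nonamenable group. Our main result concerns uniformly elliptic
BRWRE with bounded jumps on an arbitrary infinite finitely generated
group: the process survives with positive probability if and only if
its quenched mean size grows exponentially. In particular, the critical
process dies out. On $\Z^d$ this extends the dichotomy of
\textsc{M\"uller} to a classification into extinction, transient
survival and strong recurrence.
\end{abstract}

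\section{Introduction}

In a branching random walk in random environment (BRWRE) the sites of a
group $G$ are first equipped with iid reproduction laws. One particle is
then placed on $G$. In each unit of time every particle gives way to a
random set of children, whose number and displacements follow the law at
the site of the parent. We allow this set to be empty. The population
may therefore \emph{die out}, it may survive and be \emph{transient}
(every site is visited finitely often), or it may be \emph{strongly
recurrent} (on survival, every site is visited infinitely often). We
determine which of these regimes occurs.

On $\Z^d$, \textsc{Comets and Popov} \cite{CP} found a sufficient
condition for transience, \emph{Condition L}, and \textsc{M\"uller}
\cite[Theorem 3.2]{M} proved that it is also necessary. His theorem
assumes bounded jumps, uniform ellipticity, and at least one child for
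each particle. On other Cayley graphs there is a criterion in terms of
the spectral radius, see \cite{M06} and \cite{M}, and on homogeneous
trees an explicit one due to \textsc{Machado and Popov} \cite{MP}.

In the first part of the paper we remove the three assumptions of
\cite{M} and find all groups on which its criterion is valid. On any
countable group, transience is decided by the existence of one function
that is superharmonic for all environments simultaneously, see Theorem
\ref{thm:H}. This reduces to Condition L precisely when the group is
amenable, see Theorem \ref{thm:L}. The proofs combine three known ideas:
the seeds of \cite{CP}, dynamic programming as in \textsc{Varadhan}
\cite{V} and in \cite{M06}, \cite{M}, and an average with respect to an
invariant mean. The last one was used by \textsc{Dougall and Sharp}
\cite{DS}, who credit it to Roblin, to compute the spectral radius of a
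homogeneous random walk on an amenable group.

The second part contains the main result, Theorem \ref{thm:main}. Here
we keep bounded jumps and uniform ellipticity, and $G$ is any infinite
finitely generated group. Let $\lambda$ be the exponential growth rate
of the quenched mean number of particles. Apart from a single random
walker, \emph{the BRWRE survives with positive probability if and only
if $\lambda>0$}. The resulting classification is Corollary
\ref{cor:three}.

Extinction was left aside as a difficult problem in \cite{CP}, and for
general branching Markov chains it is not determined by first moments,
see \textsc{Zucca} \cite{Z}. To our knowledge, the criterion is new on
$\Z^d$ for all $d\ge2$. The closest results are one-dimensional.
\textsc{Gantert, M\"uller, Popov and Vachkovskaia} \cite{GMPV}
characterize survival for nearest neighbor jumps on $\Z$ through a
product of random $2\times2$ matrices. \textsc{Bartsch, Gantert and
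Kochler} \cite{BGK} prove the equivalence of survival and exponential
growth for particles that can only rest or step to the right. For an
environment that is renewed at every time step, the analogous criterion
is due to \textsc{Comets and Yoshida} \cite{CY} and, in the critical
case, to \textsc{Garet and Marchand} \cite{GM}; compare also with
\textsc{Fukushima and Yoshida} \cite{FY}. For BRWRE on $\Z^d$ without
deaths, $\lambda>0$ was shown in \cite{CP2}.

In a static environment the difficulty is that particles return to sites
whose laws have already influenced the process. We use the function $f$
from the first part to define a deterministic \emph{height} $-\log f$,
which plays the role of time: particles rarely lose much height, and the
environment above a given height is independent of the one below. In
addition we need a lower tail estimate that beats the volume growth of
$G$. On groups of exponential growth we obtain it from the random
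starting point of \textsc{Benjamini, Kalai and Schramm} \cite{BKS} and
from the idea of \textsc{Chatterjee} \cite{C} that a slight resampling
of the environment yields many almost disjoint, almost optimal paths.

\section{Transience and recurrence on countable groups}

\subsection{The model}

Let $G$ be a countably infinite group with identity $o$. Let $\V$ be the
set of finitely supported families $v=(v_s)_{s\in G}$ of nonnegative
integers, and put $|v|:=\sum_s v_s$. Let $Q$ be the law of a random
probability measure $\omega$ on $\V$. The environment
$\bo=(\omega_x)_{x\in G}$ has law $\Theta:=Q^{\otimes G}$, which is
invariant and ergodic under left translations. Given $\bo$, a particle
at $x$ draws $v$ from $\omega_x$, independently of all other particles,
and is replaced by $v_s$ particles at $xs$ for each $s\in G$.

We write $\P_{\bo,x}$ for the law of the process started from one
particle at $x$, and $\P_x:=\int\P_{\bo,x}\,d\Theta$ for the averaged
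law. Let $\eta(n)$ be the number of particles at time $n$, and let
$\F_n$ be generated by the genealogy and the positions up to time $n$.
The first moments are
$$m_\omega(s):=\sum_{v\in\V}\omega(v)v_s\in[0,\infty],\qquad
M(x,xs):=m_{\omega_x}(s),$$
and we use the convention $0\cdot\infty=0$. The restriction of $M$ to
$F\times F$ is denoted $M_F$. Let $\K$ be the support of the law of
$m_\omega$ in the compact metrizable space $[0,\infty]^G$.

\medskip\noindent{\bf General Assumption:} The set
$\A:=\{s:Q(m_\omega(s)>0)>0\}$ generates $G$ as a semigroup, and
$\omega(|v|=1)<1$ with positive $Q$-probability.
\medskip

The second requirement only excludes a single random walker.

\begin{defn}
Let $\Surv$ be the event that $\eta(n)\ge1$ for all $n$, and let $\Loc$
be the event that some site is visited infinitely often. The BRWRE is
\emph{transient} if $\P_o(\Loc)=0$. It is \emph{strongly recurrent} if,
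for $\Theta$-a.a.\ $\bo$ and all $x$, we have $\P_{\bo,x}(\Surv)>0$ and
$\P_{\bo,x}$-a.s.\ on $\Surv$ all sites are visited infinitely often.
\end{defn}

If there are no deaths, these are the notions of \cite{M}. We shall
relate them to two conditions on $\K$.

\medskip\noindent{\bf Condition H:} There is a function
$f:G\to(0,\infty)$ such that
$$\sum_s m(s)f(xs)\le f(x)\qquad\forall x\in G,\ m\in\K.$$

\noindent{\bf Condition L:} There is a homomorphism $\theta:G\to\R$ such
that
$$\sum_s m(s)e^{\theta(s)}\le1\qquad\forall m\in\K.$$

Both sums are lower semicontinuous in $m$, so it is equivalent to
require the inequalities $Q$-a.s. Condition L implies Condition H with
$f=e^\theta$. On $\Z^d$ it is the condition of \cite{CP}.

\subsection{A criterion for arbitrary groups}

We call $x$ a \emph{trap} of $\bo$ if
$\P_{\bo,x}(\eta(n)=1\ \forall n)=1$. Parts (i) and (ii) of the next
theorem do not require $M$ to be irreducible.

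\begin{thm}\label{thm:H}
\begin{itemize}
\item[(i)] If Condition H fails, then $\P_o(\Loc)>0$ and
$\P_o(\Surv\setminus\Loc)=0$.
\item[(ii)] If Condition H holds, then a.s.\ only traps can be visited
infinitely often.
\item[(iii)] Let $M$ be $\Theta$-a.s.\ irreducible. Then the BRWRE is
transient if Condition H holds, and strongly recurrent if it fails.
\end{itemize}
\end{thm}

We first show that the failure of Condition H produces seeds.

\begin{lem}\label{lem:seed}
If Condition H fails, there is a finite nonempty set $F\subset G$ such
that for every $y\in F$ we have $\Theta(M_F^{\,j}(y,y)>1)>0$ for some
$j\ge1$.
\end{lem}

\begin{proof}
Choose finite sets $F_n\uparrow G$ containing $o$ and a dense sequence
$m^1,m^2,\dots$ in $\K$. Put $\K_n:=\{\min(m^i,j):1\le i,j\le n\}$. For
$\sigma\in\K_n^{F_n}$ define the finite matrix
$M_\sigma(x,y):=\sigma_x(x^{-1}y)$, $x,y\in F_n$. We claim that some
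$M_\sigma$ has spectral radius larger than $1$.

Suppose not. With $z_n:=n/(n+1)$, the vectors
$f_\sigma:=\sum_{j\ge0}(z_nM_\sigma)^j\one$ are then finite. Choose
$\sigma$ to maximize $\sum_x f_\sigma(x)$. For any $\sigma'$,
$$f_{\sigma'}-f_\sigma=\sum_{j\ge0}(z_nM_{\sigma'})^j\,
z_n(M_{\sigma'}-M_\sigma)f_\sigma .$$
Hence, if $\sigma'$ differs from $\sigma$ only at $x$, maximality forces
$M_{\sigma'}f_\sigma(x)\le M_\sigma f_\sigma(x)$. Since
$z_nM_\sigma f_\sigma\le f_\sigma$, the function
$f_n:=f_\sigma/f_\sigma(o)$, extended by $0$, satisfies
$$z_n\sum_s m(s)f_n(xs)\le f_n(x)\qquad\forall x\in F_n,\ m\in\K_n.$$
For $s\in\A$ some $m^i(s)$ is positive. So there is a constant $C_s$
with $f_n(xs)\le C_sf_n(x)$ for all large $n$ and all $x\in F_n$. As
$\A$ generates $G$ as a semigroup and $f_n(o)=1$, each sequence
$(f_n(x))_n$ is eventually bounded away from $0$ and $\infty$. A
subsequence of $(f_n)$ converges pointwise to some $f:G\to(0,\infty)$.
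By Fatou's lemma, $f$ satisfies the inequality of Condition H for all
$\min(m^i,j)$, and therefore for all $m\in\K$. This contradiction proves
the claim.

Some irreducible diagonal block of $M_\sigma$, indexed by a set $F$, has
spectral radius larger than $1$. For $y\in F$, some power $j$ of this
block has $(y,y)$-entry larger than $1$. That entry is an increasing and
lower semicontinuous function of the rows. It thus exceeds $1$ in a
neighborhood of a point of $\K^F$, and such a neighborhood has positive
probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
(i) Take $F$ from Lemma \ref{lem:seed}, start at $y\in F$ and kill all
particles outside $F$. If $M_F^{\,j}(y,y)>1$, the lines of descent that
are at $y$ at times $j,2j,\dots$ form a supercritical Galton-Watson
process. Hence there is $c>0$ such that, for each $y\in F$, the killed
process survives with $\P_y$-probability at least $c$. In particular
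$\P_o(\Loc)\ge c$.

On $\Surv\setminus\Loc$ infinitely many sites are visited. So there are
infinitely many times $n$ at which some translate $gF$ is occupied for
the first time. No particle has yet reproduced in $gF$ at such a time.
Given $\F_n$, the environment on $gF$ is therefore iid with marginal
$Q$, and $\P_o(\Loc\mid\F_n)\ge c$. By L\'evy's $0$-$1$ law,
$\P_o(\Loc\mid\F_n)\to\one_\Loc$ a.s. Thus
$\P_o(\Surv\setminus\Loc)=0$.

(ii) We use the freezing argument of \cite[Theorem 2.1]{M}. Fix $x$ and
an environment with $Mf\le f$. Freeze every particle that is at $x$ at a
time $n\ge1$, and let $\nu$ be the total number of frozen particles. Let
$Y_n$ be the sum of $f$ over the positions of all particles at time $n$,
frozen or not. This is a nonnegative supermartingale and
$f(x)\nu\le Y_\infty$. So $\nu<\infty$ a.s.\ for any starting point, and
it suffices to start at $x$. Then $\E_{\bo,x}\nu\le1$. The visitors of
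$x$ in the original process form a Galton-Watson process with offspring
variable $\nu$. Their number is a.s.\ finite unless $\nu=1$ a.s.

In the latter case
$Y_n\ge\E_{\bo,x}(Y_\infty\mid\F_n)\ge f(x)\ge\E_{\bo,x}Y_n$, so
$Y_n=f(x)$ for all $n$. Given $\F_n$, the increment $Y_{n+1}-Y_n$ is a
sum of independent contributions of the particles, each with nonpositive
mean. As the sum vanishes, so does each contribution. Thus the sum of
$f$ over the progeny of any one particle is constant in time. If at some
time there were two or more particles, each would have $f$-value less
than $f(x)$, and no particle could ever be frozen. Hence there is always
a single particle, and it returns to $x$ a.s. By the Markov property $x$
is a trap.

(iii) Almost surely some site $y$ has $\omega_y(|v|=1)<1$. It can be
reached from everywhere, so there are no traps, and (ii) gives
transience under Condition H. Now let Condition H fail. By (i) and
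ergodicity, for a.a.\ $\bo$ we have $\P_{\bo,x}(\Surv)>0$ for some $x$,
and by irreducibility for all $x$. Finally, a particle at $y$ has a
fixed positive probability of having a descendant at $y'$. By L\'evy's
$0$-$1$ law, infinitely many visits to $y$ a.s.\ entail infinitely many
visits to $y'$. Together with (i) this is strong recurrence.
\end{proof}

\subsection{Condition L and amenability}

\begin{thm}\label{thm:L}
If $G$ is amenable, Conditions H and L are equivalent. In particular, a
BRWRE with a.s.\ irreducible $M$ is then transient if Condition L holds,
and strongly recurrent otherwise. If $G$ is not amenable, there is a
transient BRWRE on $G$ with irreducible $M$ that violates Condition L.
\end{thm}

\begin{proof}
Let $f$ be as in Condition H and put $b_g(x):=\log(f(xg)/f(x))$. Then
$b_{gg'}(x)=b_g(x)+b_{g'}(xg)$. The function $b_g$ is bounded above for
$g\in\A$, hence for all $g\in G$. It is also bounded below, because
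$b_g(x)=-b_{g^{-1}}(xg)$. Let $\Lambda$ be a mean on $\ell^\infty(G)$
that is invariant under right translations. Then
$\theta(g):=\Lambda(b_g)$ is a homomorphism. For $m\in\K$ and finite
$F\subset G$, Jensen's inequality gives
$$\sum_{s\in F}m(s)e^{\theta(s)}\le
\Lambda\Big(\sum_{s\in F}m(s)e^{b_s}\Big)\le1 .$$
Letting $F\uparrow G$ yields Condition L.

Now let $G$ be nonamenable and let $\mu$ be a symmetric probability
measure with full support. By the theorem of \textsc{Kesten} \cite{K},
convolution with $\mu$ has norm $\varrho<1$ on $\ell^2(G)$. Take a
constant environment with first moments $t\mu$, where $1<t<1/\varrho$.
Every site has a finite expected number of visitors. But
$\sum_s t\mu(s)e^{\theta(s)}=t\sum_s\mu(s)\cosh\theta(s)>1$ for every
homomorphism $\theta$.
\end{proof}

\begin{rem}
On $\Z^d$ the criterion is obtained in \cite[Lemma 3.5]{M} by comparison
with the homogeneous processes whose first moments lie in the convex
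hull of $\K$. This comparison also fails on every finitely generated
nonamenable group. Let $\mu$ be uniform on a finite symmetric generating
set $\S$, with norm $\varrho<1$. Put $p_s:=\frac23\delta_s+\frac13\mu$
and $\K:=\{tp_s:s\in\S\}$, where $1<t<3/(2+\varrho)$. All convex
combinations have norm less than $1$ and give transient processes. Let
$P$ be a Markov kernel that uses $p_s$ at $x$, where for $x\neq o$ the
site $xs$ is closer to $o$ than $x$. Outside $o$ the word length has
drift at most $-1/3$, so $P$ is recurrent. Condition H would imply
$P^n(o,o)\le t^{-n}$. It therefore fails, and the BRWRE is strongly
recurrent.
\end{rem}

\section{Survival on finitely generated groups}

\subsection{The survival criterion}

In this section we assume bounded jumps and uniform ellipticity.

\medskip\noindent{\bf Condition UE:} There are $\eps\in(0,1)$ and finite
sets $\S\subset\U\subset G$, where $\S$ generates $G$ as a semigroup,
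such that $Q$-a.s.
$$m_\omega(s)=0\quad\forall s\notin\U\qquad\mbox{and}\qquad
\omega(v_s\ge1)\ge\eps\quad\forall s\in\S.$$

Let $u_n(x):=\E_{\bo,x}\eta(n)=M^n\one(x)$ and
$$\lambda:=\limsup_{n\to\infty}\frac1n\log u_n(x)\in[\log\eps,\infty].$$
Since $u_{n+1}(x)\ge\eps u_n(xs)$ for $s\in\S$, the value of $\lambda$
is the same for all $x$. By ergodicity it is $\Theta$-a.s.\ constant.
For the same reasons, if $\P_o(\Surv)>0$ then $\P_{\bo,x}(\Surv)>0$ for
a.a.\ $\bo$ and all $x$.

\begin{thm}\label{thm:main}
Let $G$ be an infinite finitely generated group and assume Condition UE.
For $\Theta$-a.a.\ $\bo$ and all $x\in G$,
$$\P_{\bo,x}(\Surv)>0\quad\mbox{if and only if}\quad\lambda>0 .$$
\end{thm}

Combined with Theorems \ref{thm:H} and \ref{thm:L} this gives the
classification.

\begin{cor}\label{cor:three}
Assume Condition UE and let $G$ be amenable, for instance $G=\Z^d$.
Exactly one of the following cases occurs.
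\begin{itemize}
\item $\lambda\le0$. The BRWRE dies out a.s.
\item $\lambda>0$ and Condition L holds. The BRWRE survives with
positive probability and is transient.
\item Condition L fails. Then $\lambda>0$ and the BRWRE is strongly
recurrent.
\end{itemize}
On nonamenable groups the same is true with Condition H in place of
Condition L.
\end{cor}

\begin{rem}
Survival depends only on the law of the first moments. If every newborn
particle is retained independently with probability $t\in(0,1)$, the
thinned process can survive if and only if $t>e^{-\lambda}$. Thus it
dies out at the critical value.
\end{rem}

\begin{rem}
Uniform ellipticity cannot simply be omitted, nor be imposed on $M$
alone. On $\Z$ let $N_x\ge2$ be iid integers such that $\log N_x$ has
infinite mean. A particle at $x$ has $N_x$ children at $x+1$ with
probability $2/N_x$, independently one child at $x-1$ with probability
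$1/16$, and no others. Then $M$ is deterministic and
$\lambda=\log(33/16)>0$. For $f(x)=4^{-x}$ we have $Mf=\frac34f$. So,
starting at $0$, the expected total number of particles in $(-\infty,x]$
is at most $4^{x+1}$. For $x\ge0$ the site $x+1$ is then reached with
probability at most $2\cdot4^{x+1}/N_x$. Almost surely $N_x\ge8^x$ for
infinitely many $x\ge0$, and the process dies out. The one-dimensional
criterion of \cite{GMPV} needs only the integrability of
$\log\omega(v_s\ge1)$, $s=\pm1$. We do not prove Theorem \ref{thm:main}
under that weaker hypothesis.
\end{rem}

The rest of the paper proves Theorem \ref{thm:main}. We first settle two
simple cases and introduce the height. Lemma \ref{lem:growth} then gives
the necessity of $\lambda>0$ and Lemma \ref{lem:surv} its sufficiency.

\subsection{The height function}

If Condition H fails, the process can survive by Theorem \ref{thm:H}.
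Also $\lambda>0$, by Lemma \ref{lem:seed} and the bound
$u_{ij}(y)\ge(M_F^{\,j}(y,y))^i$.

Next suppose that $\sum_s m(s)\le1$ for all $m\in\K$. Then
$\lambda\le0$, and the integer-valued nonnegative supermartingale
$\eta(n)$ is eventually constant. Condition H holds with $f=1$, so on
$\Surv$ infinitely many sites are visited a.s. By the General Assumption
there is $c\in(0,\eps)$ with $Q(\omega(v=0)\ge c)\ge c$. Consider a
particle at a site that is first occupied at time $n$. Given $\F_n$,
with probability at least $c$ the law at this site gives mass at least
$c$ to both $\{v=0\}$ and $\{v\ne0\}$. In that case, whatever the other
particles do, $\eta(n+1)\ne\eta(n)$ with probability at least $c$. The
conditional Borel-Cantelli lemma yields $\P_o(\Surv)=0$.

\emph{From now on we may therefore assume that Condition H holds with a
function $f$, and that $\sum_s m^*(s)=e^{c_0}$ for some $m^*\in\K$ and
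$c_0>0$.} We call the deterministic function $h:=-\log f$ the
\emph{height}.

Enlarge $\U$ so that it is symmetric and contains $o$, and let
$B_r:=\U^r$ be the ball of radius $r$. Choose $k$ such that each element
of $\U$ is a product of at least one and at most $k$ elements of $\S$,
and put $\kappa:=k\log(1/\eps)$. All paths below have steps
$x_i^{-1}x_{i+1}$ in $\U$. The \emph{weight} of a path is
$\prod_i M(x_i,x_{i+1})$, the expected number of particles that have it
as their ancestral line. For all $x,y$ we fix a shortest path from $x$
to $y$ with steps in $\S$ and call it the \emph{standard path}.

\begin{lem}\label{lem:height}
For $\Theta$-a.a.\ $\bo$, all $x\in G$ and all $t>0$ the following hold.
\begin{itemize}
\item[(a)] If $y\in xB_r$, the standard path from $x$ to $y$ has at most
$kr$ steps, and a particle at $x$ has a line of descent along it with
probability at least $e^{-\kappa r}$. Moreover
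$|h(x)-h(y)|\le\kappa r$, and all entries of $M$ are at most $e^\kappa$.
\item[(b)] There is a deterministic site
$x^{(t)}\in xB_{\lceil t/c_0\rceil}$ with $h(x^{(t)})\ge h(x)+t$.
\item[(c)] The set $\{h<h(x)-t\}$ is visited with
$\P_{\bo,x}$-probability at most $e^{-t}$.
\item[(d)] Almost surely, every particle with infinitely many
descendants has descendants of arbitrarily large height.
\end{itemize}
\end{lem}

\begin{proof}
(a) The first assertion follows from Condition UE. If the standard path
has $j$ steps, then $f(x)\ge M^jf(x)\ge e^{-\kappa r}f(y)$, and the
roles of $x$ and $y$ can be exchanged. Also
$M(x,xs)\le f(x)/f(xs)\le e^\kappa$ for $s\in\U$.

(b) Condition H for $m^*$ gives $s\in\U$ with $f(xs)\le e^{-c_0}f(x)$.
Iterate this.

(c) The sum of $f$ over the particles is a nonnegative supermartingale
starting at $f(x)$. Apply the maximal inequality.

(d) It suffices to treat the initial particle. By (a) and (b), a
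particle of height at least $-L$ has a descendant of height at least $L$
with probability bounded below by a positive constant depending on $L$.
By L\'evy's $0$-$1$ law, height $L$ is a.s.\ reached if the process
survives and stays in $\{h\ge-L\}$. By (c), the process a.s.\ stays in
this set for all large $L$.
\end{proof}

\subsection{Survival implies exponential growth}

In this subsection let $p:=\P_o(\Surv)>0$. Let $I_n$ be the number of
particles at time $n$ that have infinitely many descendants. This
sequence is nondecreasing, and we denote its limit by $I_\infty$.

\begin{lem}\label{lem:many}
We have $I_\infty=\infty$ a.s.\ on $\Surv$.
\end{lem}

\begin{proof}
Almost surely there is a site where a particle can have two or more
children. It is reachable from everywhere, and every particle has
infinite progeny with positive probability. By induction on $j$ we get
$\P_{\bo,x}(I_\infty\ge j)>0$ for all $x$ and $j$. Fix $j$, put
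$p_j:=\P_o(I_\infty\ge j)>0$ and choose $t$ with $e^{-t}<p_j$.

For integers $L>h(o)$, let $\G_L$ be generated by the environment on
$\{h<L\}$ and by the offspring of all particles whose ancestral line,
including its endpoint, lies in $\{h<L\}$. These $\sigma$-fields
increase with $L$ and together determine the process. On the event
$A_L\in\G_L$ that $\{h\ge L\}$ is visited, select by a fixed rule a
particle that is the first of its line in $\{h\ge L\}$. Let $x$ be its
position. Given $\G_L$, the environment on $\{h\ge L\}$ is still iid
with marginal $Q$. Given also $\bo$, the progeny of the selected
particle has law $\P_{\bo,x}$.

The $\P_{\bo,x^{(t)}}$-probability that $I_\infty\ge j$ and $\{h<L\}$ is
never visited depends only on the environment on $\{h\ge L\}$. By Lemma
\ref{lem:height}(c) its $\Theta$-mean is at least $p_j-e^{-t}$. Using
Lemma \ref{lem:height}(a) to go from $x$ to $x^{(t)}$, we obtain
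$$\P_o(I_\infty\ge j\mid\G_L)\ge
e^{-\kappa\lceil t/c_0\rceil}(p_j-e^{-t})\quad\mbox{on }A_L .$$
By Lemma \ref{lem:height}(d), all $A_L$ occur a.s.\ on $\Surv$.
L\'evy's $0$-$1$ law now gives $I_\infty\ge j$ a.s.\ on $\Surv$.
\end{proof}

\begin{lem}\label{lem:growth}
If $\P_o(\Surv)>0$, then $\lambda>0$.
\end{lem}

\begin{proof}
We construct a family of paths of bounded length whose total weight has
positive expected logarithm, and which can be iterated in fresh
environment. Fix $t\ge\kappa k\lceil1/c_0\rceil$ with $e^{-t}\le p/4$.
Put $c_1:=e^{-\kappa\lceil1/c_0\rceil}$ and
$c_2:=e^{-\kappa\lceil t/c_0\rceil}$. Choose $j$ so large that
\begin{equation}\label{eq:j}
\log(c_1c_2p/8)+(p/4)\log j\ge1 .
\end{equation}
By Lemma \ref{lem:many} there is $n_0$ with
$\P_o(I_{n_0}\ge j)\ge3p/4$. Fix an integer $i_0>\kappa n_0$.

\emph{Step 1: a stopping height.} For $y\in G$ and integers $i\ge0$, let
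$\Gamma_i(y)$ be the set of paths from $y$ that stay in
$\{h\ge h(y)-t\}$ and end at their first visit to $\{h\ge h(y)+i\}$. Its
total weight $W_i(y)$ depends only on the environment on
$\{h(y)-t\le h<h(y)+i\}$. We have $W_0(y)=1$ and
\begin{equation}\label{eq:over}
W_{i+1}(y)\ge c_1W_i(y).
\end{equation}
Indeed, continue a path of $\Gamma_i(y)$ from its endpoint $x$ along the
standard path to $x^{(1)}$, and stop as soon as the height is at least
$h(y)+i+1$. This adds at most $k\lceil1/c_0\rceil$ steps, each of weight
at least $\eps$. By the choice of $t$ it defines an injection into
$\Gamma_{i+1}(y)$. Let
$$\tau(y):=\min\big(i_0,\ \inf\{i:W_i(y)<p/4\}\big).$$
By (\ref{eq:over}) we always have $W_{\tau(y)}(y)\ge c_1p/4$.

Start the process at $y$. Let $\mathcal E$ be the event that
$I_{n_0}\ge j$ and that $\{h<h(y)-t\}$ is never visited. Then
$\P_y(\mathcal E)\ge p/2$, so $\P_{\bo,y}(\mathcal E)\ge p/4$ with
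$\Theta$-probability at least $p/4$. On $\mathcal E$, by Lemma
\ref{lem:height}(d), for every $i$ some particle has its ancestral line
in $\Gamma_i(y)$. For $i=i_0$ there are at least $j$ such particles,
since height $h(y)+i_0$ cannot be reached by time $n_0$. Hence
$W_i(y)\ge\P_{\bo,y}(\mathcal E)$ for all $i$, and
$W_{i_0}(y)\ge j\P_{\bo,y}(\mathcal E)$. It follows that
\begin{equation}\label{eq:gain}
\Theta\big(W_{\tau(y)}(y)\ge jp/4\big)\ge p/4 .
\end{equation}

\emph{Step 2: bounding the length.} The kernel
$P(x,x'):=M(x,x')f(x')/f(x)$ is substochastic, and each step in $\S$ has
$P$-probability at least $\eps e^{-\kappa}$. Put
$R:=k\lceil(t+i_0)/c_0\rceil$. From any $x$ in the slab
$\{h(y)-t\le h<h(y)+i_0\}$, the standard path to $x^{(t+i_0)}$ leaves
the slab within $R$ steps. The $P$-chain thus stays alive in the slab up
to time $lR$ with probability at most $(1-(\eps e^{-\kappa})^R)^l$. For
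$i\le i_0$, no path of $\Gamma_i(y)$ extends another one, and the weight
of each is at most $e^{i_0+\kappa}$ times its $P$-probability. So there
is $T$, not depending on $y$, $\bo$ or $i\le i_0$, such that the paths
of $\Gamma_i(y)$ with more than $T$ steps have total weight at most
$c_1p/8$.

Let $\Gamma(y)$ consist of the paths of $\Gamma_{\tau(y)}(y)$ with at
most $T$ steps, and let $W(y)$ be its weight. Then
$W(y)\ge W_{\tau(y)}(y)/2\ge c_1p/8$. By (\ref{eq:gain}) and
(\ref{eq:j}),
\begin{equation}\label{eq:block}
\int\log\big(c_2W(y)\big)\,d\Theta\ge1\qquad\forall y\in G .
\end{equation}

\emph{Step 3: iteration.} Given $\bo$, define a Markov chain with
$X_0=o$ as follows. From $X_l=x$ take the standard path to $x^{(t)}$,
and then a path of $\Gamma(x^{(t)})$ chosen with probability
proportional to its weight. Let $X_{l+1}$ be the endpoint. The height
increases along the chain. A transition from $x$ to $x'$ requires
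$\tau(x^{(t)})=i$ for some $i\le h(x')-h(x^{(t)})$. Both the event
$\{\tau(x^{(t)})=i\}$ and the weights in $\Gamma_i(x^{(t)})$ are
determined by the environment on $\{h<h(x^{(t)})+i\}$. By induction, the
quenched probability of $\{X_l=x\}$ therefore depends only on the
environment on $\{h<h(x)\}$. It is independent of $W(x^{(t)})$, which
depends only on the environment on $\{h\ge h(x)\}$. By (\ref{eq:block}),
each variable $\log(c_2W(X_l^{(t)}))$ has averaged expectation at least
$1$.

The path traced in the first $l$ rounds has at most $lT'$ steps, where
$T':=T+k\lceil t/c_0\rceil$. Given $\bo$, it determines all choices
made. Its weight is at least its probability times
$\prod_{i<l}c_2W(X_i^{(t)})$. Summing over these paths and using
Jensen's inequality, we get
$$\int\frac1l\log\sum_{n\le lT'}u_n(o)\,d\Theta\ge1 .$$
The integrands are uniformly bounded, because
$u_n(o)\le(|\U|e^\kappa)^n$. Fatou's lemma for the upper limit gives
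$T'\max(\lambda,0)\ge1$.
\end{proof}

\subsection{Exponential growth implies survival}

We use two known inequalities. Let $\xi=(\xi_x)$ be a finite family of
iid random variables with finitely many values.

The first is the convex distance inequality of \textsc{Talagrand}
\cite[Theorem 4.1.1]{T}. Let $A,A'$ be sets of configurations and let
$t,\Sigma>0$. Suppose that for each $\xi\in A'$ there are numbers
$\alpha(x)\ge0$ with $\sum_x\alpha(x)^2\le\Sigma^2$ such that
$\sum_x\alpha(x)\one\{\xi_x\ne\xi'_x\}\ge t$ for all $\xi'\in A$. Then
\begin{equation}\label{eq:tal}
\Pr(A)\Pr(A')\le\exp\big(-t^2/(4\Sigma^2)\big).
\end{equation}

The second is hypercontractivity, see the General Hypercontractivity
Theorem in \cite[Chapter 10]{O}. Let $\tilde\xi$ arise from $\xi$ by
resampling each coordinate independently with probability
$\delta\in(0,1)$. There is $b\in(1,2)$, depending only on $\delta$ and
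on the law of one coordinate, such that for every function $\varphi$
\begin{equation}\label{eq:hyp}
\big\|\Ex(\varphi(\tilde\xi)\mid\xi)\big\|_2\le\|\varphi(\xi)\|_b .
\end{equation}

\begin{lem}\label{lem:tail}
Let $\lambda>0$. There are $c>0$ and an infinite set $\mathcal N$ of
integers such that
$$\pi_n:=\Theta\Big(\max_{i\le2kn}u_i(o)\le2e^{cn}\Big)$$
satisfies $|B_n|^K\pi_n\to0$ along $\mathcal N$ for every $K>0$.
\end{lem}

\begin{proof}
\emph{Step 1: rounding.} Note that $\lambda<\infty$ by Lemma
\ref{lem:height}(a). Put $a:=\lambda/4$ and $z:=e^{-2a}$. Choose
$\gamma>0$ so small that $\beta:=z(1+\gamma k\eps^{-k})<1$. For $s\in\U$
define
$$\Xi(x,xs):=\xi_x(s):=z\gamma\big(\lfloor
m_{\omega_x}(s)/\gamma\rfloor+1\big),$$
and let all other entries of $\Xi$ vanish. The vectors $\xi_x$ are iid,
take finitely many values and have positive entries. Fix $D\ge a$ such
that the ratio of any two possible entries is at most $e^D$. By the
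definition of $k$ we have entrywise
$$zM\le\Xi\le z\Big(M+\gamma\eps^{-k}\sum_{j=1}^kM^j\Big).$$
The right side is $\beta$ times a convex combination of $M,\dots,M^k$.
Since $M^j(x,x)\le1$ by Condition H, it follows that
\begin{equation}\label{eq:round}
\Xi^i(x,x)\le\beta^i,\qquad
Z_n(\xi,g):=\sum_{i=0}^n\Xi^i\one(g)\le
\frac1{1-\beta}\max_{i\le kn}u_i(g).
\end{equation}
Almost surely $Z_n(\xi,o)\ge z^nu_n(o)\ge e^{an}$ for infinitely many
$n$. By the Borel-Cantelli lemma, the set $\mathcal N$ of all $n$ with
$$q_n:=\Pr\big(Z_n(\xi,o)\ge e^{an}\big)\ge n^{-2}$$
is infinite. Let $n\in\mathcal N$ be large, put
$r:=\lfloor n\min(1,a/(8\kappa))\rfloor$, and let
$$A:=\{\xi:\ Z_n(\xi,g)<e^{an/2}\ \ \forall g\in B_r\}.$$
Only the coordinates in $B_{2n}$ matter, and we only consider
configurations of positive probability. If $\xi\notin A$, then
(\ref{eq:round}) and Lemma \ref{lem:height}(a) give
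$$\max_{i\le2kn}u_i(o)\ge e^{-\kappa r}(1-\beta)e^{an/2}>2e^{an/4}.$$
With $c:=a/4$ we thus have $\pi_n\le\Pr(A)$.

\emph{Step 2: changing the environment.} Choose a path from $g$ with at
most $n$ steps, with probability proportional to its $\Xi$-weight. The
normalizing constant is $Z_n(\xi,g)$. Let $\ell_{\xi,g}(x)$ be the
expected number of steps that this path takes from $x$. Then
\begin{equation}\label{eq:local}
\sum_x\ell_{\xi,g}(x)\le n,\qquad
\ell_{\xi,g}(x)\le\sum_{i\ge0}\Xi^i(x,x)\le\frac1{1-\beta}.
\end{equation}
For the second bound, take a path with a marked visit to $x$ and cut out
the loop between the first and the marked visit. The shortened path and
the loop determine the marked path, and their weights multiply to its
weight.

Replacing $\xi$ by $\xi'$ lowers the weight of a path by at most a
factor $e^{-D}$ for each step from a site with $\xi_x\ne\xi'_x$. By
Jensen's inequality,
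$$\log Z_n(\xi',g)\ge\log Z_n(\xi,g)
-D\sum_x\ell_{\xi,g}(x)\one\{\xi_x\ne\xi'_x\}.$$
Consequently, if $g\in B_r$ and $Z_n(\xi,g)\ge e^{an}$, then
\begin{equation}\label{eq:far}
\sum_x\ell_{\xi,g}(x)\one\{\xi_x\ne\xi'_x\}\ge\frac{an}{2D}
\qquad\forall\xi'\in A .
\end{equation}
By submultiplicativity, $\lim_n n^{-1}\log|B_n|$ exists. We distinguish
whether it is zero or positive.

\emph{Step 3: subexponential growth.} Apply (\ref{eq:tal}) with
$A':=\{Z_n(\xi,o)\ge e^{an}\}$ and $\alpha:=\ell_{\xi,o}$. By
(\ref{eq:local}) we may take $\Sigma^2=n/(1-\beta)$. With
(\ref{eq:far}) we obtain
$$\Pr(A)\le n^2\exp\big(-a^2(1-\beta)n/(16D^2)\big),$$
which suffices because $|B_n|=e^{o(n)}$.

\emph{Step 4: exponential growth.} We now need weights $\alpha$ of much
smaller norm. Let $\tilde\xi$ be as in (\ref{eq:hyp}) with
$\delta:=a/(8D)$, and let $g$ be an independent uniform element of
$B_r$. Let $\mathcal E$ be the event that
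$$Z_n(\tilde\xi,g)\ge e^{an}\quad\mbox{and}\quad
\sum_x\ell_{\tilde\xi,g}(x)\one\{\tilde\xi_x\ne\xi_x\}\le2\delta n .$$
The pair $(\xi,\tilde\xi)$ is exchangeable, so the last sum has
conditional mean at most $\delta n$ given $(\tilde\xi,g)$. Markov's
inequality and translation invariance give $\Pr(\mathcal E)\ge q_n/2$.
Hence $\Pr(\mathcal E\mid\xi)\ge q_n/4$ with probability at least
$q_n/4$. Define
$$\varphi_x(\xi):=\frac1{|B_r|}\sum_{y\in B_r}\ell_{\xi,y}(x),\qquad
\psi_x(\xi):=\Ex(\varphi_x(\tilde\xi)\mid\xi)
=\Ex(\ell_{\tilde\xi,g}(x)\mid\xi).$$
We have $\varphi_x\ge0$ and $\sum_x\varphi_x\le n$. Moreover
$\Ex\,\ell_{\xi,y}(x)=\Ex\,\ell_{\xi,o}(y^{-1}x)$, and summing over $y$
shows $\Ex\varphi_x\le n/|B_r|$. By (\ref{eq:hyp}),
$$\Ex\sum_x\psi_x^2\le\sum_x\big(n^{b-1}\Ex\varphi_x\big)^{2/b}
\le n|B_r|^{1-2/b}\sum_x\Ex\varphi_x\le n^2|B_r|^{1-2/b}.$$
This is exponentially small in $n$, whereas $q_n\ge n^{-2}$. For large
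$n\in\mathcal N$ the set
$$A':=\Big\{\xi:\ \Pr(\mathcal E\mid\xi)\ge q_n/4,\ \
\sum_x\psi_x(\xi)^2\le(q_n/4)^2\Big\}$$
therefore has probability at least $q_n/8$. For $\xi\in A'$ put
$\alpha(x):=\Ex(\ell_{\tilde\xi,g}(x)\mid\xi,\mathcal E)$. Then
$\alpha(x)\le4\psi_x(\xi)/q_n$, so $\sum_x\alpha(x)^2\le1$. Let
$\xi'\in A$. On $\mathcal E$, inequality (\ref{eq:far}) applied to
$\tilde\xi$ gives
$$\sum_x\ell_{\tilde\xi,g}(x)\one\{\xi_x\ne\xi'_x\}
\ge\frac{an}{2D}-2\delta n=\frac{an}{4D}.$$
Averaging, we get the same bound with $\alpha$ in place of
$\ell_{\tilde\xi,g}$. Now (\ref{eq:tal}) yields
$$\Pr(A)\le8n^2\exp\big(-a^2n^2/(64D^2)\big),$$
which suffices because $|B_n|\le|\U|^n$.
\end{proof}

\begin{lem}\label{lem:surv}
If $\lambda>0$, then $\P_{\bo,o}(\Surv)>0$ for $\Theta$-a.a.\ $\bo$.
\end{lem}

\begin{proof}
Take $c$ from Lemma \ref{lem:tail} and put
$$R:=\max(2k,\lceil c/c_0\rceil),\quad C:=\kappa R,\quad
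J:=\lfloor4k\kappa/c\rfloor+1,\quad\vartheta:=\frac c{2(c+C)}.$$
Fix $n$ with $4|B_n|^R\pi_n^{\vartheta/J}<1$. Replace each $v_s$ by
$\min(v_s,N)$, where $N\ge1$. This only removes particles, and it
preserves Condition UE and the inequality $Mf\le f$. From now on $M$ and
$u_i$ refer to the truncated process. Call $x$ \emph{good} if
$u_i(x)>2e^{cn}$ for some $i\le2kn$, and \emph{bad} otherwise. This
depends only on the environment on $xB_{2kn}$. By monotone convergence,
$\pi:=\Theta(o\mbox{ is bad})$ tends to $\pi_n$ as $N\to\infty$. Fix $N$
such that
\begin{equation}\label{eq:peierls}
4|B_n|^R\pi^{\vartheta/J}\le1 .
\end{equation}

\emph{Step 1: an embedded process.} We define the \emph{successors} of a
particle at $x$. If $x$ is good, let $i$ be minimal with
$u_i(x)>2e^{cn}$. The successors are the descendants after $i$ steps
that have height at least $h(x)+cn$. As $M^if(x)\le f(x)$, the other
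descendants at that time have expected number at most $e^{cn}$. If $x$
is bad, the successors are the descendants that have followed the
standard path to $x^{(cn)}$. The mean number $\mu(x)$ of successors
satisfies
$$\mu(x)\ge e^{cn}\ \mbox{ if $x$ is good},\qquad
\mu(x)\ge e^{-Cn}\ \mbox{ if $x$ is bad}.$$
The number of successors is bounded by a constant. Given $\bo$, taking
successors repeatedly defines a branching process. The positions
$x_0=o,x_1,\dots$ along any of its lines satisfy
\begin{equation}\label{eq:adm}
x_{i+1}\in x_iB_{Rn},\qquad h(x_{i+1})\ge h(x_i)+cn .
\end{equation}

\emph{Step 2: all lines meet few bad sites.} There are at most
$|B_n|^{Rl}$ sequences $x_0=o,\dots,x_{l-1}$ satisfying (\ref{eq:adm}).
Fix one of them. If $|i-i'|\ge J$, then
$|h(x_i)-h(x_{i'})|>4k\kappa n$, so the balls $x_iB_{2kn}$ and
$x_{i'}B_{2kn}$ are disjoint by Lemma \ref{lem:height}(a). If at least
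$\vartheta l$ of the sites are bad, then at least $\vartheta l/J$ bad
sites have indices in one residue class modulo $J$. By independence and
a union bound over sets of indices, this has probability at most
$2^l\pi^{\vartheta l/J}$. By (\ref{eq:peierls}), the sum over all
sequences is at most $2^{-l}$. Hence a.s., for all large $l$, every such
sequence has fewer than $\vartheta l$ bad sites. By the choice of
$\vartheta$, for a.a.\ $\bo$ there is $C_\bo<\infty$ such that
\begin{equation}\label{eq:prod}
\prod_{i<l}\mu(x_i)^{-1}\le C_\bo\,e^{-cnl/2}
\end{equation}
for all $l$ and all sequences satisfying (\ref{eq:adm}).

\emph{Step 3: a martingale.} Fix such an $\bo$. To an individual in
generation $l$ of the embedded process, with ancestors at
$x_0,\dots,x_{l-1}$, assign the mass $\prod_{i<l}\mu(x_i)^{-1}$. The
total mass $V_l$ of generation $l$ is a martingale of mean $1$. Given
the first $l$ generations, $V_{l+1}-V_l$ is a sum of independent
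centered variables, one for each individual in generation $l$. Each is
bounded in absolute value by a constant times the mass of that
individual. By (\ref{eq:prod}), the conditional variance is at most
$C'_\bo e^{-cnl/2}V_l$ for some $C'_\bo<\infty$. So $(V_l)$ is bounded
in $L^2$ and its limit has mean $1$. With positive probability $V_l>0$
for all $l$, and then the BRWRE survives.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
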